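\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Linear partial quotients over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Blackburn's conjecture, the sharp form of Zaremba's conjecture for polynomials. It predicts that over a field with $q>2$ elements, every nonconstant polynomial is the denominator of a continued fraction whose partial quotients all have degree one. Friesen proved this for degrees up to $q/2$. We prove it for degrees up to $(2-o(1))q\log q$, and we bound the number of numerators from below. The proof averages over the action of $\GL_2(\F_q)$ on the sublattices of $\F_q[t]^2$ with a given cyclic quotient. In larger degrees we do not settle the conjecture, but we show that it holds for a multiple of the denominator of slightly larger degree.
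\end{abstract}

\maketitle

\section{Introduction}

Zaremba \cite{Zaremba} conjectured that every positive integer is the denominator of a reduced fraction whose partial quotients are bounded by an absolute constant. Bourgain and Kontorovich \cite{BK} proved this for a set of denominators of density one. A proof for all denominators, with a very large constant, has recently been announced in the preprints of Shkredov \cite{Shkredov} and Zhang \cite{Zhang}.

This paper concerns the same question for polynomials over a finite field, where one asks for the best possible constant. The question also arises in the study of orthogonal polynomials, linear complexity profiles and polynomial lattice rules, see e.g.~\cite{Blackburn} and \cite{NiederreiterBook}.

Let $\F$ be a field with $q$ elements and let $R=\F[t]$. Throughout, $f\in R$ is monic of degree $n\ge1$. If $g\in R$ is coprime to $f$ and $\deg g<n$, there is a unique expansion
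\[
\frac gf=[0;a_1,\ldots,a_s],\qquad a_i\in R,\quad \deg a_i\ge1,
\]
and the degrees of the $a_i$ add up to $n$. Put $K(g/f)=\max_i\deg a_i$, and let $N_M(f)$ be the number of such $g$ with $K(g/f)\le M$. Multiplying $g$ by a nonzero constant does not change $K(g/f)$. So
\[
m(f)=\frac{N_1(f)}{q-1}
\]
is the number of monic numerators for which all partial quotients are linear. It is called the orthogonal multiplicity of $f$.

Blackburn \cite{Blackburn} conjectured that $m(f)>0$ for every $f$ when $q>2$, and proved this for $n(n+1)/2\le q$. Friesen \cite{Friesen} extended the range to $n\le q/2$, and to $n\le q$ for irreducible $f$. To our knowledge, $n\le q/2$ is the largest range in which the conjecture has been proved for every $f$. We obtain a range which grows faster than linearly in $q$.

\begin{thm}\label{thm;main}
Let $q\ge3$. We have $m(f)>0$ whenever
\[
\lfloor n/2\rfloor\le (q-2)(\log q-1).
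\]
If $f$ is irreducible, it suffices that $\lfloor n/2\rfloor\le(q-1)\log q$.
\end{thm}

Here $\log$ is the natural logarithm. In terms of the degree, the required size of the field drops from $2n$ to $(1+o(1))\,n/(2\log n)$. For example, when $q=257$ the theorem covers all degrees $n\le2321$, whereas Friesen's bound for arbitrary $f$ is $n\le128$. The theorem falls short of the full conjecture, since for each fixed $q$ it covers only finitely many degrees.

Theorem \ref{thm;main} is a consequence of the following estimate. We write
\[
\psi(f)=\prod_{\pi\mid f}\bigl(1+q^{-\deg\pi}\bigr),
\]
where $\pi$ runs over the monic irreducible divisors of $f$.

\begin{thm}\label{thm;count}
Let $1\le M\le n$ and $\rho=(1-q^{-M})^{\lfloor(n-M+1)/2\rfloor}$. Then
\[
N_M(f)\ge q^{n-1}\rho\left(\frac{(q+1)\rho}{\psi(f)}-1\right).
\]
\end{thm}

There are $(q^2-q)^n$ continued fractions with $n$ linear partial quotients. Hence the mean of $m(f)$ over the monic polynomials of degree $n$ is $(q-1)^{n-1}$. In almost the whole range of Theorem \ref{thm;main}, no individual $f$ falls far below this mean.

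\begin{cor}\label{cor;asymptotic}
Fix $\varepsilon>0$ and an integer $M\ge1$, and let $q\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Uniformly for $n\le(2-\varepsilon)q\log q$ we have $\psi(f)\le e+o(1)$ and
\[
m(f)\ge(1-o(1))\,\frac{(q-1)^{n-1}}{\psi(f)}.
\]
\item If $q$ is large enough, then $N_M(f)>0$ for every $f$ of degree $n\le(2-\varepsilon)q^M\log q$.
\end{enumerate}
\end{cor}

Continued fractions with linear partial quotients correspond to three-term recurrences. So Theorem \ref{thm;main} has a consequence in linear algebra.

\begin{cor}\label{cor;tridiagonal}
Let $q\ge3$ and $\lfloor n/2\rfloor\le(q-2)(\log q-1)$. Then every $n$-by-$n$ matrix over $\F$ is similar over $\F$ to a tridiagonal matrix.
\end{cor}

To prove Theorem \ref{thm;count} we treat the two halves of the expansion separately. For integers this splitting was used by Moshchevitin, Murphy and Shkredov \cite{MMS}, who join the halves by means of expansion in $\mathrm{SL}_2$. We join them by symmetry. For a sublattice of $R^2$ with quotient $R/fR$, each point of $\PP^1(\F)$ gives a condition on one half of an expansion. Any two points at which the condition holds give a suitable numerator. It is therefore enough that, on average, more than one of the $q+1$ conditions holds.

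For arbitrary degrees we prove the conjecture up to a cofactor of small degree. Statements of this kind for integers go under the name of the modular form of Zaremba's conjecture, see Moshchevitin and Shkredov \cite{MS}.

\begin{thm}\label{thm;multiple}
Let $q\ge2$ and $\delta=\frac12\log_q(q^2-q)$. For every $f$ there is a monic $h\in R$ such that $m(fh)>0$ and
\[
\deg(fh)\le\frac{n+\log_q\psi(f)}{\delta}+1.
\]
\end{thm}

Note that $\delta^{-1}=1+O\bigl(1/(q\log q)\bigr)$. For $q=2$ a cofactor is necessary in general, since $m(f)$ can vanish \cite{Blackburn}. In that case Mesirov and Sweet \cite{MesirovSweet} proved that $N_2(f)>0$ for irreducible $f$. Further results on polynomial denominators can be found in \cite{Niederreiter87} and \cite{Giraudin}.

\section{Continued fractions and lattices}\label{sec;lattice}

In this section we express the condition $K(g/f)\le M$ in terms of lattice points in boxes. The result is Proposition \ref{prop;halves}.

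Let $\K=\F((t^{-1}))$, with the absolute value $|\theta|=q^{\deg\theta}$. We write $\|\theta\|$ for the distance from $\theta$ to $R$, and we give $\mathfrak p=\{\theta\in\K:|\theta|<1\}$ its Haar probability measure. For $\theta=[0;a_1,a_2,\ldots]\in\mathfrak p$ put
\[
n_0=0,\qquad n_i=\deg a_1+\cdots+\deg a_i.
\]
If the expansion has only $s\ge0$ partial quotients, we set $n_{s+1}=\infty$. We use two classical facts, see \cite{Schmidt} for the first and \cite{Niederreiter88} for the second.

\begin{lem}\label{lem;classical}
With the notation above, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $j$ is an integer with $n_i<j\le n_{i+1}$, then
\[
\min\{\|x\theta\|:0\ne x\in R,\ \deg x<j\}=q^{-n_{i+1}}.
\]
\item For Haar random $\theta\in\mathfrak p$ the partial quotients are independent, and each has degree greater than $M$ with probability $q^{-M}$.
\end{enumerate}
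\end{lem}

Let $\cL$ be the set of kernels of surjective $R$-linear maps $R^2\to R/fR$. We call its elements lattices. The group $\GL_2(\F)$ acts on $\cL$ through its action on $R^2$.

\begin{lem}\label{lem;size}
We have $\#\cL=q^n\psi(f)$.
\end{lem}
\begin{proof}
The map $(x,y)\mapsto bx+ay$, with $a,b\in R/fR$, is surjective if and only if no irreducible divisor of $f$ divides both $a$ and $b$. The number of such pairs is $q^{2n}\prod_{\pi\mid f}(1-q^{-2\deg\pi})$. Two surjections have the same kernel if and only if they differ by a unit of $R/fR$. The units act freely on the surjections, and there are $q^n\prod_{\pi\mid f}(1-q^{-\deg\pi})$ of them. Dividing gives the lemma.
\end{proof}

For $g\in R$ with $\deg g<n$ and for integers $i,j\ge0$, define
\begin{align*}
\Lambda_g&=\{(x,y)\in R^2:y\equiv gx \bmod f\}\in\cL,\\
B(i,j)&=\{(x,y)\in R^2:\deg x<i,\ \deg y<j\}.
\end{align*}
Here $\deg0=-\infty$. We say that a lattice avoids a box if their intersection is $\{0\}$. From now on we fix $M$ with $1\le M\le n$ and put
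\[
\ell=n-M+1,\qquad k=\lfloor\ell/2\rfloor.
\]

\begin{lem}\label{lem;boxes}
Let $\Lambda\in\cL$, and let $g\in R$ with $\deg g<n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Lambda$ avoids $B(0,n)$ if and only if it is one of the $q^n$ distinct lattices $\Lambda_g$.
\item $\Lambda_g$ avoids $B(n,0)$ if and only if $g$ is coprime to $f$.
\item For $1\le j<\ell$, the lattice $\Lambda_g$ avoids $B(j,\ell-j)$ if and only if $\theta=g/f$ satisfies
\begin{equation}\label{eq;approx}
\|x\theta\|>q^{-j-M}\qquad\text{for all }0\ne x\in R\text{ with }\deg x<j.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Lambda$ be the kernel of $(x,y)\mapsto bx+ay$. It avoids $B(0,n)$ if and only if multiplication by $a$ is injective on $R/fR$, that is, $a$ is a unit. In this case $\Lambda=\Lambda_g$ with $g\equiv-a^{-1}b$, and $g$ is determined by $(1,g)\in\Lambda$. This proves (i). The same argument in the other coordinate proves (ii).

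For (iii), note that $\ell-j<n$. So a nonzero vector $(x,y)$ of $\Lambda_g\cap B(j,\ell-j)$ has $x\neq0$, and $y$ is the remainder of $gx$ modulo $f$. This remainder has absolute value $q^n\|x\theta\|$. Its degree is less than $\ell-j$ if and only if $\|x\theta\|\le q^{\ell-j-1-n}=q^{-j-M}$.
\end{proof}

By Lemma \ref{lem;classical}(i), for any $\theta\in\mathfrak p$ condition \eqref{eq;approx} is equivalent to
\begin{equation}\label{eq;degrees}
n_{i+1}<j+M,\qquad\text{where $i$ is determined by }n_i<j\le n_{i+1}.
\end{equation}
We now keep only the boxes whose second side is at least as long as the first. Let
\[
\cA=\{\Lambda\in\cL:\Lambda\text{ avoids }B(0,n)\text{ and }B(j,\ell-j)\text{ for }1\le j\le k\}.
\]
Let $w\in\GL_2(\F)$ be the matrix which interchanges the two coordinates.

\begin{prop}\label{prop;halves}
We have $\#(\cA\cap w\cA)=N_M(f)$.
\end{prop}
\begin{proof}
We have $wB(i,j)=B(j,i)$ and $\ell-k\le k+1$. So $\cA\cap w\cA$ consists of the lattices which avoid $B(0,n)$, $B(n,0)$ and all $B(j,\ell-j)$ with $1\le j<\ell$. By Lemma \ref{lem;boxes}, these are the $\Lambda_g$ such that $g$ is coprime to $f$ and $g/f$ satisfies \eqref{eq;degrees} for $1\le j<\ell$.

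Suppose that $g$ is coprime to $f$ and $g/f=[0;a_1,\ldots,a_s]$, so that $n_s=n$. If $K(g/f)\le M$ and $1\le j<\ell$, then the index $i$ in \eqref{eq;degrees} is less than $s$, and
\[
n_{i+1}\le n_i+M<j+M.
\]
Conversely, suppose that $\deg a_{i+1}>M$ for some $i<s$, and take $j=n_i+1$. Then $j+M\le n_{i+1}\le n$. Hence $j<\ell$, and \eqref{eq;degrees} fails for this $j$.
\end{proof}

The conditions defining $\cA$ involve only the first $n$ coefficients of the Laurent series of $g/f$. These coefficients are uniformly distributed whatever $f$ is, and this gives a lower bound for $\#\cA$.

\begin{lem}\label{lem;half}
We have $\#\cA\ge q^n(1-q^{-M})^k$.
\end{lem}
\begin{proof}
Let $E$ be the set of $\theta\in\mathfrak p$ which satisfy \eqref{eq;approx} for $1\le j\le k$. By Lemma \ref{lem;boxes}, $\#\cA$ is the number of $g$ with $\deg g<n$ and $g/f\in E$.

Suppose that $|\eta|<q^{-n}$ and $\deg x<j\le k$. Since $2j\le n-M+1$, we have
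\[
|x\eta|\le q^{j-n-2}\le q^{-j-M}.
\]
By the ultrametric inequality, $E$ is invariant under translation by $\eta$. The $q^n$ balls
\[
g/f+\{\eta\in\K:|\eta|<q^{-n}\},\qquad\deg g<n,
\]
partition $\mathfrak p$. It follows that $E$ has measure $q^{-n}\#\cA$.

Suppose that $\theta\in\mathfrak p$ is irrational and that its first $k$ partial quotients have degree at most $M$. If $n_i<j\le k$, then $i<k$, and so $n_{i+1}\le n_i+M<j+M$. Thus $\theta\in E$ by \eqref{eq;degrees}. By Lemma \ref{lem;classical}(ii), the set of these $\theta$ has measure $(1-q^{-M})^k$.
\end{proof}

\section{Averaging over the projective line}

We now prove Theorem \ref{thm;count} and derive its consequences. We keep the notation of Section \ref{sec;lattice}.

The stabilizer of the line $\F\cdot(0,1)$ in $\GL_2(\F)$ consists of the maps
\[
(x,y)\mapsto(\lambda x,\ \mu y+cx),\qquad\lambda,\mu\in\F^*,\ c\in\F.
\]
These maps preserve $B(i,j)$ whenever $i\le j$, so they preserve $\cA$. For a line $v\in\PP^1(\F)$ we may therefore define
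\[
\cA_v=\gamma\cA,\qquad\text{where $\gamma\in\GL_2(\F)$ sends $\F\cdot(0,1)$ to $v$}.
\]

\begin{lem}\label{lem;pairs}
For distinct $v,v'\in\PP^1(\F)$ we have $\#(\cA_v\cap\cA_{v'})=N_M(f)$.
\end{lem}
\begin{proof}
Choose $\gamma\in\GL_2(\F)$ which sends $\F\cdot(0,1)$ to $v$ and $\F\cdot(1,0)$ to $v'$. Then $\cA_v=\gamma\cA$ and $\cA_{v'}=\gamma w\cA$. The lemma follows from Proposition \ref{prop;halves}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;count}]
We may assume that $(q+1)\rho>\psi(f)$, since otherwise the bound is trivial. For $\Lambda\in\cL$ let $\nu(\Lambda)$ be the number of $v\in\PP^1(\F)$ with $\Lambda\in\cA_v$. Lemma \ref{lem;half} gives
\[
S:=\sum_{\Lambda\in\cL}\nu(\Lambda)=(q+1)\,\#\cA\ge(q+1)q^n\rho.
\]
By Lemma \ref{lem;pairs} and the Cauchy--Schwarz inequality,
\[
q(q+1)N_M(f)=\sum_{\Lambda\in\cL}\nu(\Lambda)\bigl(\nu(\Lambda)-1\bigr)\ge S\left(\frac{S}{\#\cL}-1\right).
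\]
By Lemma \ref{lem;size} we have $S/\#\cL\ge(q+1)\rho/\psi(f)>1$. Hence
\[
q(q+1)N_M(f)\ge(q+1)q^n\rho\left(\frac{(q+1)\rho}{\psi(f)}-1\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;main}]
Take $M=1$, so that $k=\lfloor n/2\rfloor$ and $\rho=(1-q^{-1})^k$. By Theorem \ref{thm;count} it suffices to show that $\psi(f)<(q+1)\rho$.

The polynomial $f$ has at most $q$ monic linear divisors, and at most $k$ monic irreducible divisors of larger degree. So
\begin{equation}\label{eq;psi}
\psi(f)\le(1+q^{-1})^q(1+q^{-2})^k<e\,(1+q^{-2})^k.
\end{equation}
We also have
\[
\frac{1+q^{-2}}{1-q^{-1}}=1+\frac{q+1}{q^2-q}\le1+\frac1{q-2}.
\]
Together these give
\begin{equation}\label{eq;ratio}
\frac{\psi(f)}{\rho}<\exp\left(1+\frac{k}{q-2}\right).
\end{equation}
The right hand side is at most $q$ when $k\le(q-2)(\log q-1)$.

Now let $f$ be irreducible and $k\le(q-1)\log q$. The case $n=1$ is trivial, so assume $n\ge2$. We have $\rho\ge\exp(-k/(q-1))\ge q^{-1}$, and hence
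\[
(q+1)\rho\ge1+q^{-1}>1+q^{-n}=\psi(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor;asymptotic}]
For (i) we apply Theorem \ref{thm;count} with $M=1$. Since $k\le(1-\varepsilon/2)q\log q$, inequalities \eqref{eq;psi} and \eqref{eq;ratio} give $\psi(f)\le e+o(1)$ and $\psi(f)/\rho=o(q)$. Moreover $q^{n-1}(q+1)\rho^2\ge(q-1)^n$. Therefore
\[
N_1(f)\ge\frac{(q-1)^n}{\psi(f)}\left(1-\frac{\psi(f)}{(q+1)\rho}\right)=(1-o(1))\frac{(q-1)^n}{\psi(f)}.
\]

For (ii) we may assume $M\le n$, since otherwise $g=1$ is a suitable numerator. There are at most $q^d$ monic irreducible polynomials of degree $d$, so
\[
\log\psi(f)\le M+nq^{-M-1}=M+o(1).
\]
On the other hand,
\[
\rho\ge\exp\left(-\frac{n}{2(q^M-1)}\right)\ge q^{-1+\varepsilon/2-o(1)}.
\]
Thus $(q+1)\rho>\psi(f)$ for large $q$, and Theorem \ref{thm;count} gives $N_M(f)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor;tridiagonal}]
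By the rational canonical form, it suffices to treat the companion matrix of a monic polynomial $f$ of degree $d\le n$. Theorem \ref{thm;main} gives a reduced fraction $g/f$ with linear partial quotients. Let $f_0=1,f_1,\ldots,f_d=f$ be the denominators of its convergents, scaled to be monic. Then
\[
f_1=t-b_1,\qquad f_j=(t-b_j)f_{j-1}-c_jf_{j-2}\quad(2\le j\le d)
\]
for some $b_j\in\F$ and $c_j\in\F^*$. Let $J$ be the tridiagonal matrix with diagonal $b_1,\ldots,b_d$, superdiagonal $c_2,\ldots,c_d$ and subdiagonal $1,\ldots,1$. By the recurrence, its characteristic polynomial is $f$. The first standard basis vector is cyclic for $J$, so $J$ is similar to the companion matrix of $f$.
\end{proof}

\begin{rem}
For $M=1$, condition \eqref{eq;degrees} for $1\le j\le k$ says exactly that the first $k$ partial quotients are linear, so equality holds in Lemma \ref{lem;half}. The mean of $\nu$ therefore tends to zero if $q\to\infty$ and $n\ge(2+\varepsilon)q\log q$. The averaging argument gives no information in that range.
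\end{rem}

\section{Multiples of a given denominator}

It remains to prove Theorem \ref{thm;multiple}. We again join two halves, this time by the counting argument familiar from the Moore bound for the girth of a graph.

For $a\in R$ put $u(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$, so that $u(a)w=\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$. If $a_1,\ldots,a_s$ are nonconstant, then the lower left entry of
\begin{equation}\label{eq;word}
w\,u(a_1)\,w\cdots u(a_s)\,w
\end{equation}
is a denominator of $[0;a_1,\ldots,a_s]$ in lowest terms.

\begin{lem}\label{lem;word}
Let $s\ge0$ and let $a_1,\ldots,a_s\in R$ have degree one. Suppose that none of $\gamma_0,\ldots,\gamma_s\in\GL_2(\F)$ is upper triangular. Then the lower left entry of
\[
\gamma_0\,u(a_1)\,\gamma_1\cdots u(a_s)\,\gamma_s
\]
is $cD$, where $c\in\F^*$ and $D$ is monic of degree $s$. If $s\ge1$, then $m(D)>0$.
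\end{lem}
\begin{proof}
By the Bruhat decomposition, $\gamma_i=\beta_iw\beta_i'$ with upper triangular $\beta_i,\beta_i'\in\GL_2(\F)$. Each product $\beta_{i-1}'u(a_i)\beta_i$ has the form $u(a)\tau$, where $\deg a=1$ and $\tau\in\GL_2(\F)$ is diagonal. A diagonal matrix stays diagonal when it is moved past $w$. When it is moved past $u(a)$, it multiplies $a$ by a nonzero constant.

Moving all diagonal factors to the right, we write the given product as $\beta\Gamma\beta'$. Here $\beta,\beta'\in\GL_2(\F)$ are upper triangular, and $\Gamma$ has the form \eqref{eq;word} with $s$ linear polynomials. Multiplication by $\beta$ and $\beta'$ changes the lower left entry only by a nonzero constant factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;multiple}]
Let $r$ be the least integer with $(q^2-q)^r>q^n\psi(f)$. Then
\[
2r-1\le\frac{n+\log_q\psi(f)}{\delta}+1.
\]
For a tuple $\mathbf a=(a_1,\ldots,a_r)$ of polynomials of degree one, let $(Q_{\mathbf a},P_{\mathbf a})$ be the first column of
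\[
\Gamma_{\mathbf a}=u(a_r)\,w\cdots u(a_1)\,w.
\]
Since $\det\Gamma_{\mathbf a}=\pm1$, the set $\{(x,y)\in R^2:P_{\mathbf a}x\equiv Q_{\mathbf a}y\bmod f\}$ belongs to $\cL$. There are $(q^2-q)^r$ tuples. By Lemma \ref{lem;size}, two distinct tuples $\mathbf a$ and $\mathbf b$ give the same lattice. Hence $f$ divides $P_{\mathbf a}Q_{\mathbf b}-Q_{\mathbf a}P_{\mathbf b}$, which up to sign is the lower left entry of $\Gamma_{\mathbf b}^{-1}\Gamma_{\mathbf a}$.

Let $j$ be the largest index with $a_j\ne b_j$. After cancellation we obtain
\[
\Gamma_{\mathbf b}^{-1}\Gamma_{\mathbf a}
=wu(-b_1)\cdots wu(-b_{j-1})\cdot wu(a_j-b_j)w\cdot u(a_{j-1})w\cdots u(a_1)w.
\]
If $a_j-b_j$ has degree one, Lemma \ref{lem;word} applies with $s=2j-1$. Otherwise $a_j-b_j$ is a nonzero constant. Then $wu(a_j-b_j)w$ lies in $\GL_2(\F)$ and is not upper triangular, so the lemma applies with $s=2j-2$.

In both cases we get a monic polynomial $D$ of degree $s\le2r-1$ which is divisible by $f$. In particular $s\ge n\ge1$, and so $m(D)>0$. We take $h=D/f$.
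\end{proof}

\end{document}
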